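\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{mdframed}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\pidel}{\mbox{$\Pi$-\textsc{Deletion}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}

\title{The Phase Transition at Density One\\ Is Universal for Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
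\maketitle

\begin{abstract}
For a hereditary graph class $\Pi$, the \pidel{} problem asks for a cheapest vertex set whose removal puts the input graph in $\Pi$. It has been open since the work of Lund and Yannakakis (1993) which of these problems have constant-factor approximations. Chandrasekaran, Chekuri, and Kulkarni recently found a phase transition for the class of graphs of density at most $\rho$: the problem has a $2$-approximation for $\rho=1$ and is as hard as Set Cover for integers $\rho\ge 2$. We show that the loss of constant-factor approximability has nothing to do with how the class is defined. Unless $\mathrm{P}=\mathrm{NP}$, there is no constant-factor approximation for \emph{any} hereditary class of bounded density that contains all graphs of density at most $1+\delta$ for some $\delta>0$, even with unit costs. In place of bounded density, it is enough that the class excludes graphs of arbitrarily large girth. We derive this from a necessary condition for constant-factor approximability that applies to every hereditary class. We also classify all graph classes defined by a matroid: each one either has a $2$-approximation or has approximability $\Theta(\log n)$. Finally, we give nearly optimal bicriteria algorithms for reducing the density of graphs and supermodular functions, which answers a question of Chandrasekaran, Chekuri, and Kulkarni.
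\end{abstract}

\section{Introduction}\label{sec:intro}

A non-empty class of graphs is \emph{hereditary} if it is closed under isomorphism and vertex deletion. Every such class defines an optimization problem.

\begin{definition}[\pidel]
For a fixed hereditary class $\Pi$, the problem \pidel{} is the following:
\begin{mdframed}
\begin{tabular}{l l}
\emph{\textbf{Input}:} & Graph $G=(V,E)$ and vertex costs $c:V\to\mathbb{Q}_{\ge 0}$ \vspace{1mm}\\
\emph{\textbf{Goal}:} & $\arg\min\{c(S): S\subseteq V \text{ and } G-S\in\Pi\}$.
\end{tabular}
\end{mdframed}
\end{definition}

Edgeless graphs give vertex cover, forests give feedback vertex set, and planar graphs give vertex planarization. If infinitely many graphs lie in $\Pi$ and infinitely many lie outside it, then the problem is NP-hard \cite{LY80} and APX-hard \cite{LY93}. Thus a constant factor is the best that one can hope for.

\paragraph{Constant-Factor Approximations.}
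A class with finitely many minimal forbidden induced subgraphs has a constant-factor approximation. Lund and Yannakakis \cite{LY93} conjectured that no other class has one. The $2$-approximations for feedback vertex set \cite{BBF99,BG96} refuted this conjecture, and more counterexamples followed. These include Fujito's classes of sparse graphs defined by matroids \cite{Fujito99} and all minor-closed classes of bounded treewidth \cite{FLMS12,GLLMW19,Wlodarczyk24}. No characterization has replaced the conjecture, and super-constant lower bounds have been proved by reductions tailored to the class at hand.

\paragraph{Motivations and Connections.}
The \emph{density} of a graph $G$ is $\lambda^*_G:=\max_{\emptyset\ne S\subseteq V}|E(S)|/|S|$, where $E(S)$ denotes the edges inside $S$. Chandrasekaran, Chekuri, and Kulkarni \cite{CCK25} studied deletion to the class $\{G:\lambda^*_G\le\rho\}$, a problem introduced by Bazgan, Nichterlein, and Vazquez Alferez \cite{BNV24}. For $\rho=1$ this is the class of pseudoforests, which has a $2$-approximation. For every integer $\rho\ge 2$, they proved that the best possible factor is $\Theta(\log n)$. They also showed that a constant factor becomes possible if the algorithm may exceed the target density by a constant factor. Later work has addressed the exact and parameterized complexity of the vertex and edge versions \cite{BBFHN26,MPP26}.

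The reduction in \cite{CCK25} uses gadgets that exceed the permitted number of edges by exactly one, and its hardness disappears once there is slack. One might therefore blame the sharp counting constraint and look for a more forgiving class, for example one lying between density $2$ and density $100$, that does have a constant-factor approximation. There are uncountably many candidates, and they need not have any usable description. On the other hand, each counterexample to the Lund--Yannakakis conjecture mentioned above forbids some graphs of density arbitrarily close to $1$. This suggests the following question.

\begin{question}\label{q:main}
Does any class of bounded density that contains all graphs of density at most $1+\delta$ have a constant-factor approximation? More generally, what does a constant-factor approximation for \pidel{} force on an arbitrary hereditary class $\Pi$?
\end{question}

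\subsection{Results}
We answer the first part of Question~\ref{q:main} in the negative, and we do so by proving a necessary condition of the kind sought in the second part. All graphs are finite and simple, and all approximation algorithms run in polynomial time.

\subsubsection{Hardness of Approximation}
The following is our main result. It makes no assumption on how $\Pi$ is described, and membership in $\Pi$ need not even be decidable.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $\Pi$ be a hereditary class such that
\begin{enumerate}
\item for some $\delta>0$ and some $g_0$, every graph of density at most $1+\delta$ and girth at least $g_0$ is in $\Pi$, and
\item for every $g$, some graph of girth at least $g$ is not in $\Pi$.
\end{enumerate}
Then \pidel{} has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$, even with unit costs.
\end{restatable}

There are graphs whose girth and chromatic number, and hence density, are both arbitrarily large \cite{Erdos59}. So every class of bounded density satisfies the second hypothesis.

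\begin{corollary}\label{cor:sandwich}
Let $1<\rho\le\rho'$ be real numbers, and let $\Pi$ be any hereditary class with
\[
\{G:\lambda^*_G\le\rho\}\ \subseteq\ \Pi\ \subseteq\ \{G:\lambda^*_G\le\rho'\}.
\]
Then \pidel{} has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$, even with unit costs.
\end{corollary}

Both hypotheses of Theorem~\ref{thm:main} are needed. Pseudoforests show that $\delta$ cannot be $0$, and triangle-free graphs show that the second hypothesis cannot be dropped.

The hypotheses are also easy to check. A graph of density below $3/2$ is $2$-degenerate, so the first one holds whenever $\Pi$ contains all $2$-degenerate graphs. The theorem therefore covers, in a single statement, deletion to degeneracy, arboricity, or thickness at most $t$ for each $t\ge2$, to chromatic number or list chromatic number at most $t$ for each $t\ge 3$, and to graphs with no $3$-regular subgraph. It covers density at most $\rho$ for every real $\rho>1$. It continues to apply to finite unions and intersections of these classes. Several individual cases were known, some with stronger bounds; see for example \cite{CCK25,DGKLLSVP19}.

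We obtain Theorem~\ref{thm:main} from a statement about all hereditary classes. Let $\nabla_r(G)$ be the largest density of a simple graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$ \cite{NO12}. Thus $\nabla_0(G)=\lambda_G^*$.

\begin{restatable}{theorem}{thmstructure}\label{thm:structure}
Assume $\mathrm{P}\ne\mathrm{NP}$. For every $\alpha\ge1$ there is an integer $k$ with the following property. Let $\Pi$ be a hereditary class for which \pidel{} with unit costs has an $\alpha$-approximation. Then, for all integers $r\ge 0$ and $g\ge3$ and every graph $F\notin\Pi$ of girth at least $g$, there is a graph $F'\notin\Pi$ such that
\begin{enumerate}
\item $F'$ has girth at least $g$ and has a homomorphism to $F$, and
\item $\nabla_r(F')<k$.
\end{enumerate}
\end{restatable}

The point is that $k$ depends on neither $F$ nor $r$. If a class has a constant-factor approximation, then each of its forbidden graphs unfolds to a forbidden graph whose minors are sparse up to any prescribed depth.

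\subsubsection{A Dichotomy for Matroidal Classes}
Call a hereditary class $\Pi$ \emph{matroidal} if it is closed under adding isolated vertices and, for every $n$, the edge sets of its members on the vertex set $[n]$ are the independent sets of a matroid on $E(K_n)$. Examples are forests, pseudoforests, graphs of density or arboricity at most a given integer, and graphs that are independent in the generic rigidity matroid of a given dimension. Fujito \cite{Fujito99} gave a $2$-approximation under a sparsity condition on the matroid, and the hard classes of \cite{CCK25} are matroidal as well. We determine the approximability of all these classes.

We view a circuit of the matroid as a graph without isolated vertices. If $\Pi$ is not the class of all graphs, we define $d(\Pi)$ by letting $d(\Pi)+1$ be the smallest degree that occurs in any circuit.

\begin{restatable}{theorem}{thmmatroid}\label{thm:matroid}
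Let $\Pi$ be a matroidal class other than the class of all graphs.
\begin{enumerate}
\item If $d(\Pi)\le1$, then \pidel{} has a $2$-approximation, given a membership oracle for $\Pi$.
\item If $d(\Pi)\ge2$, then \pidel{} has no $o(\log n)$-approximation unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{restatable}

With a membership oracle, every matroidal class has an $O(\log n)$-approximation \cite{CCK25}. Hence the second bound is tight up to a constant factor.

\subsubsection{Bicriteria Approximations}
Corollary~\ref{cor:sandwich} cannot be proved by a single gap reduction between the two ends of the sandwich, since the corresponding bicriteria problem has a constant-factor approximation when $\rho'>\rho$ \cite{CCK25}. Our last result shows that the constant is $2$ as soon as $\rho'\ge2\rho$.

The result extends to a supermodular function $f:2^V\to\mathbb{Z}_{\ge0}$ with $f(\emptyset)=0$, given by an evaluation oracle. Its density is $\lambda_f^*:=\max_{S\neq\emptyset}f(S)/|S|$. We write $f(v|S):=f(S+v)-f(S)$ and, following \cite{CQT22},
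\[
c_f:=\max\left\{\frac{\sum_{v\in S}f(v|S-v)}{f(S)}: S\subseteq V,\ f(S)>0\right\}\ \ge 1 .
\]

\begin{restatable}{theorem}{thmbicriteria}\label{thm:bicriteria}
There is a deterministic polynomial-time algorithm that, given $f$ as above, costs $c:V\to\mathbb{Q}_{\ge0}$, and rationals $\rho\ge0$ and $\beta>1$, finds a set $S\subseteq V$ with $\lambda^*_{f|_{V-S}}\le\beta\rho$ and
\[
c(S)\le\left(c_f+\frac{c_f-1}{\beta-1}\right)\OPT,
\]
where $\OPT$ is the least cost of reducing the density to at most $\rho$. If $f(S)=|E(S)|$ for a graph, then moreover $c(S)\le\max\{2,\beta/(\beta-1)\}\cdot\OPT$.
\end{restatable}

For graphs, the cost factor in \cite{CCK25} is $2\beta/(\beta-1)$. For supermodular functions, their randomized algorithm loses a factor of at least $c_f$ in both density and cost, and they ask whether this dependence can be avoided. Theorem~\ref{thm:bicriteria} removes it from the density. Remark~\ref{rem:tight} shows that it cannot be removed from the cost.

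\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls the local ratio method. Section~\ref{sec:hardness} proves Theorems~\ref{thm:main} and~\ref{thm:structure}. Section~\ref{sec:matroid} proves Theorem~\ref{thm:matroid}, and Section~\ref{sec:bicriteria} proves Theorem~\ref{thm:bicriteria}. These three sections are independent of each other.

\subsection{Preliminaries: Notation and Local Ratio}\label{sec:prelim}
For a vertex set $C$, we let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$, and we let $N[C]:=C\cup N(C)$. A \emph{component} of a vertex set $I$ is the vertex set of a connected component of the subgraph induced by $I$. A \emph{homomorphism} is a map on vertices that sends edges to edges. Forests have infinite girth.

Sections~\ref{sec:matroid} and~\ref{sec:bicriteria} use the standard local ratio method with reverse deletion \cite{BE85,BBF99}. Suppose that we have a family of \emph{good} subsets of $V$ that contains $\emptyset$ and is closed under taking subsets. A \emph{solution for} $W\subseteq V$ is a set $X\subseteq W$ such that $W-X$ is good. The procedure starts from $V_1:=V$ and repeats the following step while $V_i$ is not good.
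\begin{quote}
Choose a non-zero function $w_i:V_i\to\mathbb{Q}_{\ge0}$. Subtract $y_iw_i$ from the current costs, where $y_i\ge 0$ is the largest multiplier that keeps them non-negative. Pick a vertex $v_i\in V_i$ of current cost zero and set $V_{i+1}:=V_i-v_i$.
\end{quote}
It then starts from the set $S$ of all picked vertices, scans them in reverse order, and discards each one whose removal leaves a solution for $V$.

\begin{proposition}\label{prop:lr}
For each $i$, the set $S\cap V_i$ is an inclusion-minimal solution for $V_i$. Moreover, $c(T)\ge\sum_iy_iw_i(T\cap V_i)$ for every $T\subseteq V$, with equality for $T=S$.
\end{proposition}
\begin{proof}
The set $V_i-S$ is good because $V-S$ is. If $v_j\in S$ with $j\ge i$, then $v_j$ was kept because $V_j-(S-v_j)$ is not good. So its superset $V_i-(S-v_j)$ is not good either. The second statement holds because the final costs are non-negative and vanish on $S$.
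\end{proof}

\section{Approximation Hardness}\label{sec:hardness}

In this section we prove Theorem~\ref{thm:structure} and deduce Theorem~\ref{thm:main}. The only hardness result that we need is the following.

\begin{theorem}[Chleb\'ik and Chleb\'ikov\'a \cite{CC08}]\label{thm:ds}
There are constants $c_0$ and $B_0$ such that, for every $B\ge B_0$, it is NP-hard to approximate the minimum dominating set in graphs of maximum degree at most $B$ within a factor of $\ln B-c_0\ln\ln B$.
\end{theorem}

Throughout the section we assume that $\mathrm{P}\ne\mathrm{NP}$ and that \pidel{} with unit costs has an $\alpha$-approximation. We fix $B\ge \max\{B_0,3\}$ with $\ln B-c_0\ln\ln B>2\alpha$ and put
\[
k:=B^2+1 .
\]
We also fix $g\ge3$. An \emph{obstruction} is a graph outside $\Pi$ of girth at least $g$; it need not be minimal.

\paragraph{Warmup.}
There is an obvious way to attempt a reduction from a covering problem. Take an obstruction $F$, mark $k$ of its vertices, make one copy of $F$ for each element, and glue the copies along marked vertices that represent the sets. Every solution has to hit every copy, so the reduction is sound. It may fail to be complete: after we delete a cover, the damaged copies together may still form a graph outside $\Pi$. We know nothing about $\Pi$, so we cannot prevent this.

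We use the failure instead. Since \pidel{} has a good approximation, \emph{every} reduction of this kind must fail, and each failure hands us a new obstruction assembled from damaged copies of the old one (Section~\ref{sec:break}). By repeating this operation, we make the components of a chosen vertex set have fewer than $k$ neighbors each (Section~\ref{sec:helly}). We would like to enlarge that set one vertex at a time, as in an elimination ordering. The difficulty is that each operation multiplies the vertices that remain to be processed. The process nevertheless terminates, because copies of a single vertex lie twice as far apart as the vertices that we started from, and vertices that are far enough apart can be processed together (Section~\ref{sec:thin}).

Several ingredients have precedents. Planting random copies of a fixed graph on blocks of vertices is the method that Guruswami and Lee \cite{GL17} used for hitting a single subgraph. The random structures of large girth go back to Erd\H{o}s and Hajnal \cite{EH66}. Dalmau, Krokhin, and Manokaran \cite{DKM18} deduced a bounded-arity property, near-unanimity, from constant-factor approximability of constraint satisfaction problems, and Lemma~\ref{lem:helly} is in that spirit. Our thin sets are modeled on strong coloring numbers \cite{KY03}. To our knowledge, the descent through failed reductions is new.

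\subsection{New Obstructions from Failed Reductions}\label{sec:break}

We first construct a template of constant size. The \emph{incidence graph} of a family of maps into $[M]$ is the bipartite graph that joins each map to the points of its image.

\begin{lemma}\label{lem:template}
Let $X_1,\dots,X_k$ be disjoint non-empty finite sets with union $X$, and let $q\ge1$. There are an integer $M$ and disjoint families $\calT_1,\dots,\calT_q$ of injective maps $X\to[M]$ such that
\begin{enumerate}
\item the incidence graph of $\calT_1\cup\dots\cup\calT_q$ has no cycle of length at most $2g$, and
\item for every $j\in[q]$ and all sets $Y_1,\dots,Y_k\subseteq[M]$ of size at most $M/2$, at least $M$ maps $\tau\in\calT_j$ satisfy $\tau(X_i)\cap Y_i=\emptyset$ for all $i\in[k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p:=|X|$ and $L:=2^{p+3}(k+1)$. Let each $\calT_j$ be a list of $LM$ independent uniformly random maps $X\to[M]$, and let $M\to\infty$.

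For fixed $j$ and $Y_1,\dots,Y_k$, the number of maps as in (2) is binomial with mean at least $2^{-p}LM=8(k+1)M$. By the Chernoff bound, it is below $2M$ with probability at most $e^{-(k+1)M}$. There are at most $q2^{kM}$ choices of $j$ and the sets. So with probability $1-o(1)$, all these numbers are at least $2M$.

The expected number of non-injective maps is at most $qLp^2$. A cycle of length $2\ell$ in the incidence graph gives distinct list entries $\tau_1,\dots,\tau_\ell$ and elements $x_i\ne x_i'$ of $X$ with $\tau_i(x_i')=\tau_{i+1}(x_{i+1})$, where indices are taken modulo $\ell$. The expected number of such cycles is therefore at most $(qLM)^\ell p^{2\ell}M^{-\ell}$, which does not depend on $M$. By Markov's inequality, with probability $1-o(1)$ we can remove all non-injective maps and destroy all cycles of length at most $2g$ by discarding at most $M$ entries. The remaining entries are distinct maps, since two equal ones would form a $4$-cycle, and they satisfy both properties.
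\end{proof}

The next lemma is the only place where we use the approximation algorithm. Given a homomorphism $\pi$, we call $\pi(x)$ the \emph{label} of $x$.

\begin{lemma}\label{lem:break}
Let $F$ be an obstruction, let $\pi:F\to H$ be a homomorphism, and let $Z$ be a set of $k$ vertices in the image of $\pi$. There are an obstruction $F'$ and a homomorphism $\pi':F'\to H$ with the following property. If $C$ is a connected vertex set of $F'$ with no label in $Z$, then for some $z\in Z$ there is an injective label-preserving homomorphism from $F'[N[C]]$ to $F-\pi^{-1}(z)$.
\end{lemma}
\begin{proof}
Write $Z=\{z_1,\dots,z_k\}$. Apply Lemma~\ref{lem:template} with $X_i:=\pi^{-1}(z_i)$ and $q:=(B+1)^{2g}$.

Let $D$ be a graph of maximum degree at most $B$. We greedily compute two colorings of $D$. The coloring $\chi:V(D)\to[k]$ distinguishes any two vertices at distance at most $2$. The coloring $\xi:V(D)\to[q]$ distinguishes any two vertices at distance at most $2g$. We then build a graph $G_D$ as follows.
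\begin{enumerate}
\item \emph{Add blocks:} For each $v\in V(D)$, add the $M$ vertices of the \emph{block} $\{v\}\times[M]$.
\item \emph{Add copies:} For each $w\in V(D)$ and each $\tau\in\calT_{\xi(w)}$, add a copy $F_{w,\tau}$ of $F$.
\item \emph{Glue:} For each copy $F_{w,\tau}$, each $v\in N_D[w]$, and each $x\in X_{\chi(v)}$, identify the vertex $x$ of that copy with the block vertex $(v,\tau(x))$. The other vertices of the copy are \emph{private}.
\end{enumerate}
The last step is well defined because $\chi$ is injective on $N_D[w]$. It never identifies two vertices of one copy, because $\tau$ is injective. The graph $F$ and the template do not depend on $D$, so the construction takes polynomial time.

\begin{claim}\label{claim:girth}
Every copy is an induced subgraph of $G_D$, and $G_D$ has girth at least $g$.
\end{claim}
\begin{proof}
Let $J$ be the bipartite graph that joins each copy to the block vertices that it contains. Suppose that $J$ has a cycle
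\[
F_{w_1,\tau_1},\ (v_1,m_1),\ F_{w_2,\tau_2},\ \dots,\ F_{w_\ell,\tau_\ell},\ (v_\ell,m_\ell)\qquad\text{with }2\le\ell\le g .
\]
Consecutive vertices $w_i$ are at distance at most $2$ in $D$, so any two of them are equal or have different $\xi$-colors. As the copies are distinct, so are the maps $\tau_1,\dots,\tau_\ell$. Two distinct block vertices of one copy have different second coordinates, so cyclically consecutive $m_i$ differ. Hence $\tau_1,m_1,\dots,\tau_\ell,m_\ell$ is a closed walk without backtracking in the incidence graph of the template. Such a walk contains a cycle, contradicting Lemma~\ref{lem:template}(1). Thus $J$ has no cycle of length at most $2g$.

In particular, two copies share at most one vertex. So every edge lies in exactly one copy, and every copy is induced. A cycle of $G_D$ of length less than $g$ cannot lie in one copy, because $F$ has girth at least $g$. Splitting it into maximal subpaths that each lie in one copy would give a closed walk without backtracking in $J$ of length less than $2g$, which is impossible.
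\end{proof}

\begin{claim}\label{claim:fail}
There are a graph $D$ of maximum degree at most $B$ and a dominating set $A$ of $D$ such that $G_D-(A\times[M])\notin\Pi$.
\end{claim}
\begin{proof}
Suppose not. Let $D$ have maximum degree at most $B$ and domination number $\gamma$. Then $G_D$ has a solution of size $M\gamma$. The approximation algorithm therefore finds a set $S$ with $G_D-S\in\Pi$ and $|S|\le\alpha M\gamma$. Since $\Pi$ is hereditary and each copy is induced, $S$ meets every copy.

Let $A$ be the set of vertices $v$ such that more than half of the block of $v$ lies in $S$. Let $W$ be the set of vertices $w$ with $N_D[w]\cap A=\emptyset$. For $w\in W$, we apply Lemma~\ref{lem:template}(2) with $Y_{\chi(v)}:=\{m:(v,m)\in S\}$ for $v\in N_D[w]$, and with the other sets $Y_i$ empty. It shows that at least $M$ copies $F_{w,\tau}$ have no block vertex in $S$. Each of them has a private vertex in $S$. Consequently,
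\[
\frac M2\,|A|+M\,|W|\ \le\ |S|\ \le\ \alpha M\gamma .
\]
So $A\cup W$ is a dominating set of size at most $2\alpha\gamma$, and we have found it in polynomial time. This contradicts Theorem~\ref{thm:ds} and the choice of $B$.
\end{proof}

Take $D$ and $A$ from Claim~\ref{claim:fail} and put $F':=G_D-(A\times[M])$. By Claim~\ref{claim:girth}, this is an obstruction. Let $\pi'$ send the block of $v$ to $z_{\chi(v)}$ and agree with $\pi$ on private vertices. Then $\pi'$ agrees with $\pi$ on every copy, so it is a homomorphism.

A connected set $C$ with no label in $Z$ consists of private vertices. Hence $N[C]$ lies in a single copy $F_{w,\tau}$. Choose $v\in A\cap N_D[w]$. All vertices of this copy with label $z_{\chi(v)}$ belong to the block of $v$ and have been deleted. The isomorphism from the copy to $F$ now gives the required map.
\end{proof}

\subsection{Shrinking Neighborhoods}\label{sec:helly}

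We keep track of the parts of an obstruction that the gluing leaves alone.

\begin{definition}
Let $I\subseteq V(F)$. A homomorphism $\pi:F'\to F$ is \emph{faithful on $I$} if it is injective on $N[C]$ for every component $C$ of $\pi^{-1}(I)$.
\end{definition}

Any homomorphism $\pi$ maps a component $C$ of $\pi^{-1}(I)$ into a component $C_0$ of $I$, and it maps $N(C)$ into $N(C_0)$. Also, a component of a subset of $\pi^{-1}(I)$ lies inside a component of $\pi^{-1}(I)$. These two facts give the following.

\begin{observation}\label{obs:faithful}
Let $\pi:F'\to F$ be faithful on $I$. Then $\pi$ is faithful on every subset of $I$. If $\psi:F''\to F'$ is faithful on $\pi^{-1}(I)$, then $\pi\circ\psi$ is faithful on $I$.
\end{observation}

\begin{lemma}\label{lem:helly}
Let $F$ be an obstruction and let $I\subseteq V(F)$. There are an obstruction $F'$ and a homomorphism $\pi:F'\to F$, faithful on $I$, such that $|N(C)|<k$ for every component $C$ of $\pi^{-1}(I)$.
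\end{lemma}
\begin{proof}
Consider the pairs $(F',\pi)$ in which $F'$ is an obstruction and $\pi:F'\to F$ is faithful on $I$. The identity on $F$ gives one such pair. Say that a pair \emph{realizes} a $k$-element set $Z\subseteq V(F)-I$ if $Z\subseteq\pi(N(C))$ for some component $C$ of $\pi^{-1}(I)$. Choose a pair $(F',\pi)$ that realizes as few sets as possible.

Suppose that it realizes a set $Z$. Apply Lemma~\ref{lem:break} to $\pi:F'\to F$ and $Z$, obtaining $\pi':F''\to F$. Let $C'$ be a component of $\pi'^{-1}(I)$. It has no label in $Z$. So for some $z\in Z$, there is an injective label-preserving homomorphism from $F''[N[C']]$ to $F'-\pi^{-1}(z)$. This map sends $C'$ into a component $C$ of $\pi^{-1}(I)$ and sends $N(C')$ into $N(C)$. It follows that $\pi'$ is injective on $N[C']$ and that
\[
\pi'(N(C'))\subseteq\pi(N(C))-z .
\]
Thus $\pi'$ is faithful on $I$, every set realized by $(F'',\pi')$ is realized by $(F',\pi)$, and $Z$ is no longer realized. This contradicts the choice of the pair.

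Hence no set is realized. Since $\pi$ is injective on each $N(C)$ and maps it outside $I$, we have $|N(C)|<k$.
\end{proof}

\subsection{Building an Elimination Order}\label{sec:thin}

Fix an integer $R\ge1$.

\begin{definition}
A set $I\subseteq V(F)$ is \emph{thin} if it can be partitioned into possibly empty \emph{layers} $L_1,\dots,L_p$ so that the following hold for every $t$, where $L_{\le t}:=L_1\cup\dots\cup L_t$:
\begin{enumerate}
\item[(T1)] every component $C$ of $L_{\le t}$ satisfies $|N(C)|<k$, where neighbors are taken in $F$, and
\item[(T2)] no two distinct vertices of $L_t$ are joined by a path of length at most $R$ in $F[L_{\le t}]$.
\end{enumerate}
A set $U\subseteq V(F)-I$ is \emph{$d$-spread over $I$} if every path that joins two distinct vertices of $U$ and has all its internal vertices in $I$ has length at least $d$.
\end{definition}

\begin{lemma}\label{lem:absorb}
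Let $d\ge1$ be an integer. Let $F$ be an obstruction, let $I\subseteq V(F)$ be thin, and let $U$ be $d$-spread over $I$. Then there are an obstruction $F'$ and a homomorphism $\pi:F'\to F$, faithful on $I$, such that $\pi^{-1}(I\cup U)$ is thin.
\end{lemma}
\begin{proof}
We first prove the lemma for $d>R$. We then show that the lemma for $2d$ implies the lemma for $d$.

\medskip\noindent\emph{The case $d>R$.}
Apply Lemma~\ref{lem:helly} to the set $I\cup U$, obtaining $\pi:F'\to F$ that is faithful on $I\cup U$ and hence on all its subsets. Let $L_1,\dots,L_p$ be the layers of $I$. We claim that the layers $\pi^{-1}(L_1),\dots,\pi^{-1}(L_p),\pi^{-1}(U)$ satisfy (T1) and (T2).

Let $t\le p$ and let $C$ be a component of $\pi^{-1}(L_{\le t})$. Then $\pi$ maps $C$ injectively into a component $C_0$ of $L_{\le t}$, and it maps $N(C)$ injectively into $N(C_0)$. So both properties are inherited from $F$. For the last layer, (T1) is the conclusion of Lemma~\ref{lem:helly}. For (T2), a path inside $\pi^{-1}(I\cup U)$ between distinct vertices of $\pi^{-1}(U)$ maps injectively to a path inside $I\cup U$ between distinct vertices of $U$. The part of that path between two consecutive vertices of $U$ already has length at least $d>R$.

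\medskip\noindent\emph{From $2d$ to $d$.}
Write $U=\{u_1,\dots,u_m\}$. For $j=0,\dots,m$, we construct an obstruction $F_j$ and a homomorphism $\pi_j:F_j\to F$, faithful on $I$, such that
\[
I_j:=\pi_j^{-1}(I\cup\{u_1,\dots,u_j\})
\]
is thin. The pair $(F_m,\pi_m)$ then proves the lemma. We start with $F_0:=F$ and the identity map. Suppose that $j<m$ and that $(F_j,\pi_j)$ has been constructed.

\begin{claim}\label{claim:double}
The set $\pi_j^{-1}(u_{j+1})$ is $2d$-spread over $I_j$.
\end{claim}
\begin{proof}
Let $P$ be a path that joins two distinct vertices of this set and has its internal vertices in $I_j$. Cut $P$ into pieces at all its vertices in $\pi_j^{-1}(U)$. Each piece has its ends in $\pi_j^{-1}(U)$ and its internal vertices in $\pi_j^{-1}(I)$. So it is either a single edge or lies in $N[C]$ for a component $C$ of $\pi_j^{-1}(I)$. In both cases $\pi_j$ is injective on the piece. Its image is therefore a path between two \emph{distinct} vertices of $U$ with internal vertices in $I$, and so has length at least $d$. The two ends of $P$ have the same image, so there are at least two pieces.
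\end{proof}

By Claim~\ref{claim:double}, we can apply the lemma for $2d$ to $F_j$, $I_j$, and $\pi_j^{-1}(u_{j+1})$. We obtain an obstruction $F_{j+1}$ and a homomorphism $\psi:F_{j+1}\to F_j$ that is faithful on $I_j$. Put $\pi_{j+1}:=\pi_j\circ\psi$. Then $I_{j+1}=\psi^{-1}(I_j\cup\pi_j^{-1}(u_{j+1}))$ is thin. Since $\pi_j^{-1}(I)\subseteq I_j$, Observation~\ref{obs:faithful} shows that $\pi_{j+1}$ is faithful on $I$.
\end{proof}

\subsection{Completing the Proofs}

We now restate and prove the two hardness theorems.

\thmstructure*
\begin{proof}
The integer $k$ fixed above depends only on $\alpha$. Let $R:=4r+1$. Apply Lemma~\ref{lem:absorb} to $F$ with $I=\emptyset$, $U=V(F)$, and $d=1$. We obtain an obstruction $F'$ with a homomorphism to $F$ such that $V(F')$ is thin, say with layers $L_1,\dots,L_p$. It remains to bound $\nabla_r(F')$.

Consider disjoint vertex sets of $F'$, each inducing a connected subgraph of radius at most $r$. Let $Q$ be the simple graph on these sets in which two sets are adjacent if an edge of $F'$ joins them. For such a set $P$, let $t(P)$ be the largest index of a layer that meets $P$.

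If $P$ and $P'$ are adjacent, then $F'[P\cup P']$ is connected and has diameter at most $4r+1=R$. By (T2), we have $t(P)\ne t(P')$. Orient each edge of $Q$ towards the set with the larger index.

Fix $P$, and let $C$ be the component of $L_{\le t(P)}$ that contains $P$. If $P'$ is an out-neighbor of $P$, then $P\cup P'$ is connected and is not contained in $C$. Hence $P'$ contains a vertex of $N(C)$. The out-neighbors are disjoint, so by (T1) there are fewer than $k$ of them. Thus every subgraph of $Q$ has density less than $k$.
\end{proof}

The remaining step is the familiar fact that graphs of large girth have dense shallow minors, which goes back to Thomassen \cite{Thomassen83}. We prove it in the form that we need.

\begin{lemma}\label{lem:girth}
Let $\delta>0$ and let $s\ge1$ be an integer. If $G$ has girth at least $8s+3$ and $\lambda^*_G>1+\delta$, then $\nabla_{2s}(G)>\delta s$.
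\end{lemma}
\begin{proof}
Let $H$ be a connected subgraph with $|E(H)|>(1+\delta)|V(H)|$. It contains a cycle, so it has more than $s$ vertices. Choose a maximal set of centers at pairwise distance more than $2s$ in $H$. A breadth-first search from all centers at once partitions $V(H)$ into rooted trees of depth at most $2s$. Each tree contains the ball of radius $s$ around its center, and hence at least $s$ vertices.

By the girth assumption, each tree is induced in $H$, and at most one edge of $H$ joins any two trees. So contracting the trees gives a simple graph $Q$ with
\[
|E(Q)|-|V(Q)|=|E(H)|-|V(H)|>\delta|V(H)|\ge\delta s|V(Q)|.\qedhere
\]
\end{proof}

\thmmain*
\begin{proof}
Suppose that $\mathrm{P}\neq\mathrm{NP}$ and that there is an $\alpha$-approximation. Take $k$ from Theorem~\ref{thm:structure}, and put $s:=\lceil k/\delta\rceil$ and $g:=\max\{g_0,8s+3\}$. By the second hypothesis, some $F\notin\Pi$ has girth at least $g$. Theorem~\ref{thm:structure} with $r=2s$ gives a graph $F'\notin\Pi$ of girth at least $g$ with $\nabla_{2s}(F')<k\le\delta s$. By Lemma~\ref{lem:girth}, the density of $F'$ is at most $1+\delta$. This contradicts the first hypothesis.
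\end{proof}

\section{Matroidal Classes}\label{sec:matroid}

In this section we prove Theorem~\ref{thm:matroid}. Fix a matroidal class $\Pi$ other than the class of all graphs, and let $d:=d(\Pi)$. This parameter and the two facts below appear in work of Garamv\"olgyi \cite{Garamvolgyi24}; we include the short proofs.

\begin{proposition}\label{prop:dim}
We have the following:
\begin{enumerate}
\item if $G-v\in\Pi$ and $v$ has degree at most $d$ in $G$, then $G\in\Pi$, and
\item there is an integer $b\ge1$ such that $|E(G)|\le d|V(G)|+b$ for all $G\in\Pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement holds because no circuit passes through a vertex of degree at most $d$. For the second, take a circuit that has a vertex of degree $d+1$, and let $t$ be its number of vertices. Let $n\ge t-1$, add a vertex to $K_n$, and fix $d$ edges at the new vertex. Any other edge at that vertex completes a copy of the circuit together with these $d$ edges and some edges of $K_n$. So the rank of $K_{n+1}$ exceeds that of $K_n$ by at most $d$, and we may take $b=\binom t2$.
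\end{proof}

\subsection{A 2-Approximation for $d\le1$}

Let $\nu(G)$ be the number of edges of $G$ minus their rank, so that $G\in\Pi$ exactly when $\nu(G)=0$. We use Fujito's weights \cite{Fujito99},
\[
w_G(v):=\nu(G)-\nu(G-v).
\]
Note that $w_G(v)\ge1$ exactly when $v$ lies on a circuit. The quantity $\nu(G)-\nu(G-X)$ is the rank, in the dual matroid on $E(G)$, of the edges incident to $X$. It is therefore a submodular function of $X$, which gives
\begin{equation}\label{eq:lower}
w_G(X)\ge\nu(G)\qquad\text{whenever } G-X\in\Pi .
\end{equation}
The next lemma adapts the counting argument for feedback vertex set \cite{CGHW98,Fujito99}. By allowing an additive error, it avoids any knowledge of the matroid beyond Proposition~\ref{prop:dim}.

\begin{lemma}\label{lem:minimal}
Let $d\le1$, and let $X$ be an inclusion-minimal set with $G-X\in\Pi$. Then $w_G(X)\le2\nu(G)+2b$.
\end{lemma}
\begin{proof}
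Remove the edges that lie on no circuit, and then remove isolated vertices. This changes no value $\nu(G-S)$ and removes no vertex of $X$. Let $n$ and $m$ be the resulting numbers of vertices and edges. If $d=0$, then $w_G(X)\le\sum_{v\in X}\deg(v)\le 2m\le2\nu(G)+2b$.

Let $d=1$. Every circuit has minimum degree at least $2$, and hence so does $G$. By Proposition~\ref{prop:dim}(1), we have $w_G(v)\le\deg(v)-1$ for every $v$. By minimality, each $v\in X$ lies on a circuit $C_v$ that contains no other vertex of $X$. A \emph{petal} of $v$ is a component of $G-X$ that is a tree and is left by exactly two edges, both going to $v$. Since all degrees are at least $2$, a petal forms a cycle together with $v$. We split $X$ into three parts.

\begin{enumerate}
\item Let $X_1$ consist of the vertices $v\in X$ whose component in $G$ is a cycle. Here $w_G(v)=1$ and $\deg(v)=2$. Deleting the vertices of $X_1$ one at a time lowers $\nu$ at every step, because $C_v$ is still present when $v$ is deleted. Deleting their entire components does not change $m-n$. By Proposition~\ref{prop:dim}(2),
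\begin{equation}\label{eq:nullity}
\nu(G)\ge|X_1|+m-n-b .
\end{equation}

\item Let $X_2$ consist of the other vertices $v\in X$ that have a petal $T$. Such a vertex has a neighbor outside $T$. Take a basis of $G-v$, and add one edge from $v$ to $T$ and one edge from $v$ to a vertex outside $T$. The result is independent by Proposition~\ref{prop:dim}(1): start from the part of the basis outside $T$, attach $v$, and then attach the vertices of $T$ one at a time. Hence $w_G(v)\le\deg(v)-2$.

\item Let $X_3$ consist of the remaining vertices of $X$. Assign each $v\in X_3$ to a component $T$ of $G-X$ that contains a neighbor of $v$ in $C_v$. If $T$ is a tree, then $v$ has at least two edges to $T$, since $C_v$ has no vertex of degree $1$. Suppose that $a_T$ vertices are assigned to $T$ and that $e_T$ edges leave $T$. We claim that
\[
\sum_{u\in V(T)}(\deg(u)-2)=e_T+2\bigl(|E(T)|-|V(T)|\bigr)\ \ge\ a_T .
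\]
This is clear if $a_T=0$ or if $T$ contains a cycle. Otherwise the sum equals $e_T-2$. If $a_T=1$, then $e_T\ge3$ because $T$ is not a petal. If $a_T\ge2$, then $e_T-2\ge2a_T-2\ge a_T$. Summing over $T$ gives $|X_3|\le\sum_{u\notin X}(\deg(u)-2)$.
\end{enumerate}
Combining the three cases with \eqref{eq:nullity}, we obtain
\[
w_G(X)\le|X_1|+|X_3|+\sum_{v\in X}(\deg(v)-2)\le|X_1|+2(m-n)\le2\nu(G)+2b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}(1)]
Let $G\notin\Pi$. Run the procedure of Section~\ref{sec:prelim} with $w_i:=w_{G[V_i]}$, and let $S$ be its output. Let $S^*$ be any solution. Proposition~\ref{prop:lr} and \eqref{eq:lower} give $\sum_iy_i\,\nu(G[V_i])\le c(S^*)$. The graph in the last iteration contains a circuit, and $S^*$ contains a vertex $u$ of that circuit. We have $w_i(u)\ge1$ in every iteration, so $\sum_iy_i\le c(u)$. By Proposition~\ref{prop:lr} and Lemma~\ref{lem:minimal},
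\begin{equation}\label{eq:additive}
c(S)\le\sum_iy_i\bigl(2\nu(G[V_i])+2b\bigr)\le2c(S^*)+2b\max_{u\in S^*}c(u).
\end{equation}

To remove the additive term, we try every set $T$ of at most $2b$ vertices, run the procedure on $G-T$, add $T$ to its output, and return the cheapest result. If an optimum solution has at most $2b$ vertices, then this finds an optimum solution. Otherwise let $T$ consist of the $2b$ most expensive vertices of an inclusion-minimal optimum solution. Applying \eqref{eq:additive} to $G-T$ bounds the total cost by $c(T)+2(\OPT-c(T))+c(T)=2\,\OPT$.
\end{proof}

\subsection{Logarithmic Hardness for $d\ge2$}

Like the reduction of \cite{CCK25}, ours gives each element a gadget with exactly one edge too many. An extremal member of $\Pi$ takes the place of their self-loops.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}(2)]
Among the members of $\Pi$ with at least $d$ vertices, choose a graph $K$ that maximizes $|E(K)|-d|V(K)|$. It exists by Proposition~\ref{prop:dim}(2). Fix distinct vertices $x_1,\dots,x_d$ of $K$. Given a feasible Set Cover instance $(\calU,\calS)$, we extend $K$ to a graph $G$ as follows.
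\begin{enumerate}
\item For each set $S\in\calS$, add a vertex $v_S$ adjacent to $x_1,\dots,x_d$.
\item For each element, contained in the sets $S_1,\dots,S_\ell$ say, add a path $x_1p_1\cdots p_\ell x_2$ with new internal vertices. Join each $p_i$ to $v_{S_i}$ and to $x_3,\dots,x_d$.
\item Give cost $1$ to the vertices $v_S$ and cost $|\calS|+1$ to all other vertices.
\end{enumerate}
We show that deleting $\{v_S:S\in\calS'\}$ leaves a member of $\Pi$ exactly when $\calS'$ is a cover.

Suppose that some element is uncovered. Then $K$, the vertices $v_{S_1},\dots,v_{S_\ell}$, and the vertices $p_1,\dots,p_\ell$ of this element all survive. They induce a graph with $2\ell$ more vertices and $2d\ell+1$ more edges than $K$. By the choice of $K$, this graph is not in $\Pi$.

Suppose now that $\calS'$ is a cover. Starting from $K$, add the surviving vertices $v_S$. For each element, choose $i$ with $S_i\in\calS'$, and add $p_1,\dots,p_{i-1}$, then $p_\ell,\dots,p_{i+1}$, and finally $p_i$. Each vertex has at most $d$ neighbors at the time when it is added. By Proposition~\ref{prop:dim}(1), the remaining graph is in $\Pi$.

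A solution that uses any other vertex costs more than deleting all the vertices $v_S$. So the reduction preserves approximation factors. The graph $G$ has polynomial size, and Set Cover on instances of size $n$ has no $o(\log n)$-approximation unless $\mathrm{P}=\mathrm{NP}$ \cite{DS14}.
\end{proof}

\section{Bicriteria Approximations}\label{sec:bicriteria}

In this section we prove Theorem~\ref{thm:bicriteria}. As in \cite{CCK25}, we restrict attention to the dense part of the ground set and weight its elements by their marginal values. We use local ratio in place of random sampling, and we lower every weight by $\rho$.

\thmbicriteria*
\begin{proof}
Let $\phi(Z):=f(Z)-\beta\rho|Z|$, which is supermodular. Call a set \emph{good} if $\phi\le0$ on all its subsets. We run the procedure of Section~\ref{sec:prelim}. In iteration $i$, we use submodular function minimization to find an inclusion-minimal maximizer $W$ of $\phi$ among the subsets of $V_i$. Then $\phi(W)>0$, and $f(v|W-v)>\beta\rho$ for every $v\in W$. We put
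\[
w_i(v):=f(v|W-v)-\rho\ \text{ for }v\in W,\qquad w_i(v):=0\ \text{ otherwise},\qquad \Delta:=f(W)-\rho|W| .
\]

\noindent\emph{Lower bound.}
Let $S^*$ reduce the density to at most $\rho$. By supermodularity,
\[
w_i(S^*\cap V_i)\ \ge\ f(W)-f(W-S^*)-\rho|W\cap S^*|\ \ge\ \Delta .
\]
By Proposition~\ref{prop:lr}, it now suffices to bound $w_i(X)/\Delta$ for every inclusion-minimal solution $X$ for $V_i$.

\medskip\noindent\emph{Supermodular functions.}
Since $\phi(W)>0$, we have $\rho|W|\le\Delta/(\beta-1)$. Therefore
\[
w_i(X)\le w_i(W)\le c_ff(W)-\rho|W|=c_f\Delta+(c_f-1)\rho|W|\le\left(c_f+\frac{c_f-1}{\beta-1}\right)\Delta .
\]

\noindent\emph{Graphs.}
Let $e_X:=|E(X)|$ and $e':=|E(W)|-e_X$. We claim that $X\subseteq W$ and $e'\ge\beta\rho|W|$.

For every $Z\subseteq V_i$, we have $\phi(Z)\le\phi(Z\cap W)+\phi(Z\cup W)-\phi(W)\le\phi(Z\cap W)$. So $X\cap W$ is a solution for $V_i$, and minimality gives $X\subseteq W$.

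Next, define $\phi'$ in the same way as $\phi$, but for the graph without the edges $E(X)$. Let $Q$ maximize $\phi'$ among the subsets of $V_i$, and let $v\in X$. By minimality, some $Z\subseteq(V_i-X)+v$ has $\phi'(Z)=\phi(Z)>0$. If $v\notin Q$, then $Z\cap Q\subseteq V_i-X$, so $\phi'(Z\cap Q)\le0$. Supermodularity of $\phi'$ would then give $\phi'(Z\cup Q)>\phi'(Q)$, which is impossible. Hence $X\subseteq Q$, and
\[
\phi(W)\ge\phi(Q)=\phi'(Q)+e_X\ge e_X .
\]
This says that $e'\ge\beta\rho|W|$, as claimed.

It follows that $\Delta\ge e_X+(1-1/\beta)e'$. On the other hand, $w_i(X)$ is at most the sum of the degrees of $X$ in the subgraph induced by $W$, which is at most $2e_X+e'$. Thus $w_i(X)\le\max\{2,\beta/(\beta-1)\}\cdot\Delta$.
\end{proof}

\begin{remark}\label{rem:tight}
The bounds are nearly optimal. Vertex cover in $t$-uniform hypergraphs is NP-hard to approximate within $t-1-\epsilon$ for $t\ge 3$ \cite{DGKR05}, and within $t-\epsilon$ for $t\ge2$ under the Unique Games Conjecture \cite{KR08}.

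Let $f(S)$ be $L$ times the number of hyperedges inside $S$, for an integer $L>\beta\rho t$. Then $c_f=t$, and the solutions for both targets $\rho$ and $\beta\rho$ are exactly the vertex covers. So the cost factor must grow linearly with $c_f$, however large $\beta$ is.

For graphs, let $\rho=t-1$ and $\beta<t/(t-1)$. Take the incidence graph of the hypergraph, and replace each hyperedge vertex by $L$ copies of prohibitive cost. Deleting a vertex cover leaves density at most $t-1$. An uncovered hyperedge leaves $K_{t,L}$, whose density exceeds $\beta\rho$ for large $L$. Under the Unique Games Conjecture, the factor $\beta/(\beta-1)$ for $\beta<2$ is therefore optimal up to an additive $1$. Under the same conjecture, the factor $2$ for $\beta\ge2$ is optimal, since $\rho=0$ gives vertex cover.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We showed that no hereditary class of bounded density that contains all graphs of density at most $1+\delta$ has a constant-factor deletion algorithm, unless $\mathrm{P}=\mathrm{NP}$. This followed from a necessary condition that holds for all hereditary classes. For matroidal classes we obtained a complete classification.

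Two limitations remain. First, Theorem~\ref{thm:main} rules out every constant but gives no explicit growing lower bound, because we have no control over the sizes of the obstructions in the descent. Is there a natural assumption on $\Pi$, more general than being matroidal, under which the bound becomes $\Omega(\log n)$? Second, the condition in Theorem~\ref{thm:structure} is not expected to be sufficient. Bipartite graphs satisfy it, while odd cycle transversal has no constant-factor approximation under the Unique Games Conjecture \cite{Khot02}. A full replacement for the Lund--Yannakakis conjecture will have to explain why hitting all cycles is easier than hitting the odd ones.

\end{document}
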